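\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\coef#1{\left\langle#1\right\rangle}
\def\al{\alpha}
\def\ga{\gamma}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[An iteration modulo prime powers]{An iteration for determining
the mod-$p^k$ behaviour of some combinatorial sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one short proof for the four theorems of Krattenthaler and
M\"uller [arXiv:1508.02580] which express the generating functions for
non-crossing connected graphs, Fu\ss--Catalan numbers, blossom trees,
and Kreweras walks as polynomials in a lacunary series modulo prime
powers. It consists in iterating a polynomial whose derivative is
divisible by the prime. For non-crossing graphs, it also confirms
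their experimental observation that negative powers of the variable
can be avoided. An independent appendix proves their conjecture on the
degree of minimal polynomials.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this note is to derive the main results of Krattenthaler
and M\"uller \cite{KM}, including their degree bounds, from a single
elementary induction.

Let $p$ be a prime number, let $q=p^h$ with $h\ge1$, and put
\begin{equation} \label{eq:Phi}
\Phi=\Phi_q(x):=\sum_{n\ge0}x^{q^n}.
\end{equation}
The results in question are Theorems~11, 15, 19, and~23 of \cite{KM}.
Each of them concerns a generating function in a variable~$z$, which is
a power of~$x$. It is shown there that, for every~$\al$, this
generating function agrees modulo $p^{q^\al}$ with a \textit{polynomial
in $\Phi$ of degree at most $q^{\al+1}-1$ over the ring
$\Z[x,x^{-1}]$}. These are the four cases in which the general
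procedure of \cite[Sec.~4]{KM} is proved to succeed for all moduli.
(For an arbitrary differential equation the procedure may fail, and no
theorem is claimed.) In each case, the proof inserts an Ansatz with
$q^{\al+1}$ unknown coefficients into an algebraic equation, verifies a
solution modulo~$p$ which depends on~$\al$, and lifts it by solving
linear systems. In three of the four cases, this requires the
evaluation of a determinant of order~$q^{\al+1}$.

Our starting point is that, up to a constant factor and a power of~$x$,
each of the four generating functions is a polynomial in $x$ and a
series $u$ satisfying
$$
u=x+g(u),\qquad\text{where}\quad g(t)\equiv t^q\pmod p.
$$
Such a series is congruent to $\Phi$ modulo~$p$. Since $g'$ is
divisible by~$p$, \textit{each application of the map $t\mapsto x+g(t)$
improves this approximation by one power of~$p$}. Thus the required
polynomials can be written down directly. No unknown coefficients,
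linear systems, or determinants occur.

Section~\ref{sec:Phi} contains the two facts about $\Phi$ that we need,
and Section~\ref{sec:method} contains the iteration. The four
applications occupy Sections~\ref{sec:N}--\ref{sec:K}; see
Theorems~\ref{thm:N}--\ref{thm:K}. They give the degree bound $q\ga-1$
for every modulus~$p^\ga$, so that the theorems of \cite{KM} are the
special cases $\ga=q^\al$. From the literature we take only Lagrange's
formula \eqref{eq:Lag} and the enumerative descriptions of the
sequences, from which \cite{KM} starts as well. The remarks, which
recover the explicit formulae of \cite{KM} modulo $27$ and modulo
$p^2$, are not used in the proofs. Neither is the Appendix, in which we
establish \cite[Conj.~4]{KM}.

The closest earlier argument is due to Gessel \cite{Ge}. He used the
series $u$ of Section~\ref{sec:N}, and its congruence with~$\Phi$, to
treat non-crossing graphs modulo~$3$. Our passage to higher powers is
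the classical fixed point form of Hensel's lemma. For Fu\ss--Catalan
numbers, it is a coordinate-free version of the lifting step in
\cite[Sec.~7]{KM}, where the linear system is already diagonal. What we
add is that one may start from $\Phi$ itself, reduce the degree only at
the end, and bring the other three cases into the same form. The degree
reduction in Lemma~\ref{lem:Phi}(ii) goes back to Kauers,
Krattenthaler, and M\"uller \cite{KKM}, and identity \eqref{eq:Bf}
occurs in the appendix of \cite{KM}; both are proved below. For a
different approach, which covers all diagonals of rational functions
and produces automata instead of polynomials in~$\Phi$, see Rowland and
Yassawi \cite{RY}.

\section{The $q$-power series $\Phi_q(x)$}
\label{sec:Phi}

Throughout, $\ga$ is a positive integer, and congruences between
polynomials or series with integer coefficients are understood
coefficientwise. We write $\coef{x^n}f$ for the coefficient of $x^n$
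in~$f$.

\begin{lemma} \label{lem:Phi}
{\em(i)} A series $u\in x\Z[[x]]$ satisfies $u\equiv x+u^q\pmod p$ if,
and only if, $u\equiv\Phi\pmod p$.

{\em(ii)} Every polynomial in $\Phi$ over $\Z[x]$ is congruent modulo
$p^\ga$ to one of degree at most $q\ga-1$.
\end{lemma}

\begin{proof}
(i) We have $u^q\equiv u(x^q)$ (mod~$p$) and $\Phi(x)=x+\Phi(x^q)$.
Hence the first congruence says that $w=u-\Phi$ satisfies
$w(x)\equiv w(x^q)$ (mod~$p$). As $w$ has no constant term, a comparison
of lowest terms shows that this holds precisely when $w\equiv0$
(mod~$p$).

(ii) By (i), the series
\begin{equation} \label{eq:E}
E:=\Phi^q-\Phi+x
\end{equation}
is divisible by~$p$. So the polynomial $(t^q-t+x)^\ga$, which is monic
of degree $q\ga$ in~$t$, vanishes modulo $p^\ga$ at $t=\Phi$. Divide by
it and keep the remainder.
\end{proof}

\begin{remark}
Individual coefficients of a polynomial in $\Phi$ can be computed
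without the auxiliary series of \cite[Sec.~3]{KM}. The binomial theorem,
applied to $\Phi(x)=x+\Phi(x^q)$, gives
$$
\coef{x^n}\Phi^k=\sum_{\substack{0\le j\le\min(k,n)\\ q\mid n-j}}
\binom kj\coef{x^{(n-j)/q}}\Phi^{k-j}.
$$
After $i$ applications of this rule, all exponents of $x$ lie between
$n/q^i-k$ and $n/q^i$. Thus at most $(k+1)^2$ different coefficients
occur at each stage, and after $O(\log n)$ stages only constant terms
remain.
\end{remark}

\section{The method}
\label{sec:method}

All four applications are instances of the following statement.

\begin{theorem} \label{thm:main}
Let $g\in\Z[t]$ satisfy $g(t)\equiv t^q\pmod p$, and let $u\in x\Z[[x]]$
satisfy $u=x+g(u)$. Define
\begin{equation} \label{eq:it}
u_1=\Phi,\qquad u_{\ga+1}=x+g(u_\ga).
\end{equation}
Then $u\equiv u_\ga\pmod{p^\ga}$ for all $\ga\ge1$. Consequently, every
element of $\Z[x,u]$ is congruent modulo $p^\ga$ to a polynomial in
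$\Phi$ over $\Z[x]$ of degree at most $q\ga-1$.
\end{theorem}

\begin{proof}
The case $\ga=1$ is Lemma~\ref{lem:Phi}(i). Suppose that
$u_\ga=u+p^\ga w$ with $w\in\Z[[x]]$. Since $2\ga\ge\ga+1$ and
$g'(t)\equiv qt^{q-1}\equiv0$ (mod~$p$), the binomial theorem yields
$$
u_{\ga+1}=x+g(u+p^\ga w)\equiv x+g(u)+p^\ga w\,g'(u)\equiv u
\pmod{p^{\ga+1}}.
$$
This proves the first assertion. By \eqref{eq:it}, each $u_\ga$ lies in
$\Z[x,\Phi]$, and hence so does every element of $\Z[x,u_\ga]$. The
second assertion now follows from Lemma~\ref{lem:Phi}(ii).
\end{proof}

\section{Non-crossing connected graphs modulo $3$-powers}
\label{sec:N}

Place $n$ labelled points in order on a circle, and let $N_n$ count the
connected graphs on these points whose edges, drawn as chords, do not
cross. By \cite[Eq.~(47)]{DB} or \cite[Sec.~2.1]{FN}, the series
$N=N(z)=\sum_{n\ge1}N_nz^n=z+z^2+4z^3+\cdots$ satisfies
\begin{equation} \label{eq:N}
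N^3+N^2-3zN+2z^2=0.
\end{equation}
The next theorem contains \cite[Theorem~11]{KM}. It also proves the
sharper statement, with $\Z[z]$ in place of $\Z[z,z^{-1}]$, which is
suggested on experimental grounds in the remark following that theorem.

\begin{theorem} \label{thm:N}
Modulo $3^\ga$, the series $N(z)$ is congruent to a polynomial in
$\Phi_3(z)$ over $\Z[z]$ of degree at most $3\ga-1$.
\end{theorem}

\begin{proof}
Put $u=1-z/N\in z\Z[[z]]$. Division of \eqref{eq:N} by $N^2$ gives
$$
N=-1+3(1-u)-2(1-u)^2=u-2u^2.
$$
Therefore $z=N(1-u)=u-3u^2+2u^3$, and Theorem~\ref{thm:main} applies
with $q=3$, $x=z$, and $g(t)=3t^2-2t^3$.
\end{proof}

\begin{remark}
For $\ga=1$, we obtain $N\equiv\Phi+\Phi^2$ (mod~$3$), which is Gessel's
form \cite{Ge} of the Deutsch--Sagan congruence. To reach the
modulus~$27$, two steps of \eqref{eq:it} suffice. With $E$ as in
\eqref{eq:E} and $D=E+3\Phi^2-3\Phi^3$, we have $u_2=\Phi+D$ and
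$u_3\equiv\Phi+(1+6\Phi-6\Phi^2)D$ (mod~$27$). We insert this in $u-2u^2$
and discard all multiples of $3^aE^b$ with $a+b\ge3$. The result is
\begin{multline*}
N\equiv\Phi+\Phi^2+3\Phi^3-6\Phi^4+9\Phi^5-9\Phi^6\\
+(1+2\Phi+3\Phi^2)E+E^2\pmod{27}.
\end{multline*}
The formula of \cite[Theorem~12]{KM} turns into this one upon
substituting $z=\Phi-\Phi^3+E$ and discarding the same multiples.
\end{remark}

\section{Fu\ss--Catalan numbers modulo powers of $p$}
\label{sec:F}

For $k\ge2$, let $f_k(z)\in\Z[[z]]$ be the unique solution of
$f_k=1+zf_k^k$. Lagrange inversion (see \cite[Sec.~3.3]{GeL}) gives
\begin{equation} \label{eq:Lag}
\coef{z^n}f_k^r=\frac{r\,(kn+r-1)!}{n!\,((k-1)n+r)!},
\qquad n\ge0,\ r\ge1.
\end{equation}
In particular, $f_k(z)=1+\sum_{n\ge1}\frac1n\binom{kn}{n-1}z^n$ is the
generating function for the Fu\ss--Catalan numbers.

\begin{theorem} \label{thm:F}
Let $q=p^h$ and $z=x^{q-1}$. Modulo $p^\ga$, the series $xf_q(z)$ is
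congruent to a polynomial in $\Phi_q(x)$ over $\Z[x]$ of degree at most
$q\ga-1$.
\end{theorem}

\begin{proof}
The series $u=xf_q(x^{q-1})$ satisfies $u=x+u^q$. Apply
Theorem~\ref{thm:main} with $g(t)=t^q$.
\end{proof}

For $\ga=p^{\al h}$, the degree bound is $p^{(\al+1)h}-1$. This gives
\cite[Theorem~19]{KM}, both for the modulus $p^{p^\al}$ in its statement
and for the modulus $p^{p^{\al h}}$ reached in its proof.

\begin{remark}
The first step of \eqref{eq:it} reads
$f_q(z)\equiv1+x^{-1}\Phi^q$ (mod~$p^2$). For $q=p$, this is
\cite[Cor.~21]{KM}. Adding $px^{-1}\Phi^{p-1}E$, which is divisible by
$p^2$, we obtain \cite[Theorem~20]{KM}.
\end{remark}

\section{Blossom trees modulo powers of $p$}
\label{sec:B}

Let $k\ge3$ be odd. According to Schaeffer's formula, as recalled in
\cite[Sec.~8]{KM}, the $k$-ary blossom trees with $n\ge1$ white nodes
are counted by
$$
B(n;k)=\frac{k+1}{n((k-1)n+2)}\binom{kn}{n-1}
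=\frac{(k+1)\,(kn)!}{n!\,((k-1)n+2)!}.
$$
At $n=0$, the last expression equals $(k+1)/2$, which is the constant
term chosen in \cite{KM} for $B_k(z)=\sum_{n\ge0}B(n;k)z^n$. Since
$$
k\big((k-1)n+2\big)-(k-1)(kn+1)=k+1,
$$
the cases $r=1$ and $r=2$ of \eqref{eq:Lag} show that
\begin{equation} \label{eq:Bf}
B_k(z)=kf_k(z)-\tfrac{k-1}2f_k^2(z).
\end{equation}
This leads at once to the following form of \cite[Theorem~23]{KM}.

\begin{theorem} \label{thm:B}
Let $p$ be an odd prime and $z=x^{p-1}$. Modulo $p^\ga$, the series
$x^2B_p(z)$ is congruent to a polynomial in $\Phi_p(x)$ over $\Z[x]$ of
degree at most $p\ga-1$.
\end{theorem}

\begin{proof}
Let $u=xf_p(x^{p-1})$, so that $u=x+u^p$. By \eqref{eq:Bf}, we have
$x^2B_p(z)=pxu-\frac{p-1}2u^2\in\Z[x,u]$. Apply Theorem~\ref{thm:main}
with $q=p$ and $g(t)=t^p$.
\end{proof}

\begin{remark}
Replacing $u$ by $u_2=\Phi+E$, we recover \cite[Theorem~25]{KM}: modulo
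$p^2$,
$$
x^2B_p(z)\equiv px\Phi-\tfrac{p-1}2\Phi^2+\Phi E
=(p+1)x\Phi-\tfrac{p+1}2\Phi^2+\Phi^{p+1}.
$$
\end{remark}

\section{Kreweras walks modulo $3$-powers}
\label{sec:K}

Let $K_n$ count the walks of length $3n$ in the non-negative quadrant
which begin and end at the origin and use the steps $(1,1)$, $(-1,0)$,
and $(0,-1)$. Kreweras' formula \cite{Kr} states that
\begin{equation} \label{eq:K}
K_n=\frac{4^n}{(n+1)(2n+1)}\binom{3n}n
=\frac{2\cdot4^n\,(3n)!}{n!\,(2n+2)!}.
\end{equation}
Put $K(z)=\sum_{n\ge0}K_nz^n$. Our last application contains
\cite[Theorem~15]{KM}.

\begin{theorem} \label{thm:K}
Let $z=x^2$. Modulo $3^\ga$, the series $zK(z)$ is congruent to a
polynomial in $\Phi_3(x)$ over $\Z[x]$ of degree at most $3\ga-1$.
\end{theorem}

\begin{proof}
The series $u=xf_3(4x^2)$ satisfies $u=x+4u^3$. By \eqref{eq:K}, we have
$2K(z)=B_3(4z)$, so \eqref{eq:Bf} gives $2zK(z)=3xu-u^2$. Apply
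Theorem~\ref{thm:main} with $q=3$ and $g(t)=4t^3$, and multiply by an
inverse of $2$ modulo~$3^\ga$.
\end{proof}

\begin{remark}
Here $u_3\equiv\Phi+(1+12\Phi^2)(E+3\Phi^3)$ (mod~$27$). Discarding
multiples of $3^aE^b$ with $a+b\ge3$ as before, we find
$$
zK(z)\equiv\Phi^2+9\Phi^6+(2\Phi-3\Phi^3)E+E^2\pmod{27}.
$$
The formula of \cite[Theorem~16]{KM}, multiplied by $z=x^2$, reduces to
the same expression under the substitution $x=\Phi-\Phi^3+E$.
\end{remark}

\section*{Appendix: The degree of a minimal polynomial}

Let $q=p$. In the proof of Lemma~\ref{lem:Phi}(ii), we could have
divided by any monic polynomial which vanishes at $\Phi$
modulo~$p^\ga$. The least possible degree of such a polynomial is
predicted in \cite[Conj.~4]{KM}, and earlier, for $p=2$, in
\cite[Conj.~4]{KKM}. The theorem below confirms the prediction. Its
``only if'' part is \cite[Lemma~1]{KM}, and our proof of that part is a
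variant of the digit count in \cite[Lemma~1]{KKM}. For the ``if'' part,
we apply P\'olya's counting argument \cite{Po} to a Sylow subgroup.

\begin{theorem} \label{thm:min}
Let $d\ge1$. There exists a polynomial $A(x,t)\in\Z[x,t]$, monic of
degree $d$ in~$t$, with $A(x,\Phi_p(x))\equiv0\pmod{p^\ga}$ if, and only
if, $p^\ga$ divides $d!$.
\end{theorem}

\begin{proof}
Suppose that $p^\ga$ divides $d!$, and let $S$ be a Sylow $p$-subgroup
of the symmetric group on $d$ letters, so that $p^\ga$ divides $|S|$.
This group acts on tuples $(n_1,\dots,n_d)$ of non-negative integers by
permuting the entries. It preserves the weight
$x^{p^{n_1}+\dots+p^{n_d}}$, and each weight belongs to finitely many
tuples. The tuples fixed by $\sigma\in S$ are those which are constant
on each cycle $c$ of~$\sigma$, so their total weight is
$\prod_c\Phi(x^{|c|})$. The orbit-counting lemma, applied to each weight
separately, shows that
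$$
\sum_{\sigma\in S}\ \prod_{c\text{ cycle of }\sigma}\Phi(x^{|c|})
\equiv0\pmod{|S|}.
$$
Every cycle length $|c|$ is a power of~$p$, whence
$\Phi(x^{|c|})=\Phi(x)-\sum_{i\ge0,\ p^i<|c|}x^{p^i}$. We may therefore
take
$$
A(x,t)=\sum_{\sigma\in S}\ \prod_{c\text{ cycle of }\sigma}
\bigg(t-\sum_{i\ge0,\ p^i<|c|}x^{p^i}\bigg).
$$
This polynomial is monic of degree~$d$, because the identity has $d$
cycles and every other permutation has fewer.

Conversely, let $A$ be given. Choose $L$ such that $p^L$ exceeds the
degree of $A$ in~$x$, and put $M=p^L+p^{L+1}+\dots+p^{L+d-1}$. A sum of
$e$ powers of $p$ has digit sum at most $e$ in base~$p$. For
$0\le j<p^L$, the number
$$
M-j=(p^L-j)+\sum_{i=1}^{d-1}p^{L+i}
$$
has digit sum at least~$d$. Hence $x^M$ does not occur in $x^j\Phi^e$
when $e<d$. Moreover, a representation of $M$ as a sum of $d$ powers of
$p$ cannot contain $p$ equal terms, since merging them would leave fewer
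than $d$ terms. It is thus a rearrangement of the $p$-ary expansion
of~$M$. It follows that $\coef{x^M}A(x,\Phi)=\coef{x^M}\Phi^d=d!$, and so
$p^\ga$ divides~$d!$.
\end{proof}

As a consequence, whenever $q=p$, the bound $p\ga-1$ in
Theorems~\ref{thm:main}--\ref{thm:K} may be replaced by $d-1$, where $d$
is the least positive integer such that $p^\ga$ divides~$d!$.

\end{document}
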